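\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The KMS Cone of a $b$-Poisson Manifold:\\ Classification and Possible Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convex cone of classical KMS measures for every Poisson vector field on every $b$-Poisson manifold, completing the classification of Drago and Waldmann. If the components of the critical hypersurface are compact, the answer is given by residues and periods and does not depend on the temperature. We extend it to normal crossings and to $b^k$-Poisson manifolds, where critical temperatures appear. Without compactness the cone is described in twisted cohomology, and the sets of inverse temperatures at which it can be non-zero are exactly the analytic subsets of $(0,+\infty)$.
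\end{abstract}

\tableofcontents

\section{Introduction}

Thermal equilibrium of a quantum system is characterized by the KMS condition \cite{HHW}. Its classical limit \cite{GV} involves only a Poisson bracket and a derivation, so it makes sense on any Poisson manifold $(M,\Pi)$. For a vector field $X$ and an inverse temperature $\beta>0$, it asks of a positive Radon measure $\varphi$ that
\begin{equation}\label{eq:KMS}
\varphi(\{f,g\})=\beta\varphi(gX(f))\qquad\forall f,g\in\Cc(M)\,.
\end{equation}
The solutions form a convex cone $\KMS(X,\beta)$. For $X=0$ they are the positive Poisson traces. Weinstein \cite{W} showed that smooth, strictly positive solutions are governed by the modular class. On a connected symplectic manifold the cone is a ray if $X$ is Hamiltonian, and is $\{0\}$ for all other Poisson vector fields \cite{BRW}.

Drago and Waldmann \cite{DW} took up $b$-Poisson manifolds, which are symplectic outside a hypersurface $Z$ foliated by a closed $1$-form $\eta$. Their main theorem treats the KMS functionals carried by $M\setminus Z$ and reduces the rest to a problem on $Z$. They solve that problem when $Z$ is compact and has a compact leaf. In the other cases even the traces were not classified. They also ask what happens for $b^k$-Poisson manifolds, where an example on $\R^2$ leads them to expect a phase transition in $\beta$. We know of no later progress on these questions. The recent work \cite{N} on Gibbs ensembles concerns coadjoint orbits.

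Our main result, Theorem~\ref{thm:main}, gives $\KMS(X,\beta)$ for all $b$-Poisson manifolds and all Poisson vector fields. It assumes nothing about compactness, connectedness, orientability or the leaves. The cone is a product of rays, attached to certain open leaves, and of one factor for each component of $Z$ along which $X$ is tangent to the leaves. On such a component $X$ is dual to a closed $1$-form $\vartheta$. If the component is compact, or merely has a complete modular flow, the factor is non-zero exactly when $[\vartheta]\in\R[\eta]$. It is then the cone of measures on $\R/\overline\Gamma$, where $\Gamma$ is the period group of $\eta$. For an arbitrary component the factor is a cone of monotone classes in twisted cohomology. The theorem also corrects one entry of the table in \cite{DW}, see Example~\ref{ex:oneside}.

It is natural to ask whether a criterion as simple as $[\vartheta]\in\R[\eta]$ exists without completeness. Theorem~\ref{thm:wild} answers this in the negative, by finding the whole range of possible behaviour. On any Poisson manifold the set of $\beta$ with $\KMS(X,\beta)\neq\{0\}$ is analytic in the sense of Souslin. Conversely, every analytic set, Borel or not, occurs on a $b$-Poisson manifold of dimension four. Every metrizable Choquet simplex occurs there as well, as a base of the cone of traces. These statements are modelled on realization theorems for KMS states of $C^*$-algebras \cite{BEH,CV}, in which the sets of temperatures are closed.

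We also carry the classification beyond $b$-Poisson manifolds, for critical loci made of compact hypersurfaces. Theorem~\ref{thm:nc} allows the hypersurfaces to cross, and the cone is still independent of $\beta$. Theorem~\ref{thm:bk} answers the question about $b^k$-Poisson manifolds. It rests on Theorem~\ref{thm:cosymp}, which settles all compact cosymplectic manifolds: if the leaves are dense there is at most one KMS state, and it exists exactly when $X$ is a limit of Hamiltonian vector fields.

Section~\ref{sec:general} contains the general tools and the cosymplectic case. Section~\ref{sec:b} proves the main theorem and its two extensions. Section~\ref{sec:examples} constructs the non-compact examples.

\section{General Properties of Classical KMS Functionals}\label{sec:general}

Manifolds are Hausdorff and second countable. As in \cite{DW}, we set $X_g(f)=\{f,g\}$ and $\alpha^\sharp(f)=\Pi(\dd f,\alpha)$. We write $\Mp(Y)$ for the positive Radon measures on $Y$, and $\Mp^{\mathrm f}(Y)$ for the finite ones. Positive functionals on $\Cc(M)$ are identified with elements of $\Mp(M)$. The symbol $\simeq$ denotes a bijection of cones which respects sums and positive multiples.

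\begin{definition}
An \defterm{$(X,\beta)$-KMS functional} is an element $\varphi\in\Mp(M)$ which satisfies \eqref{eq:KMS}. We write $\KMS_M(X,\beta)$ for their cone when the manifold has to be specified.
\end{definition}

\subsection{Invariance and Restriction Properties}

We first recall the integrated KMS condition of \cite[Sect.~2.1]{DW}. Exchanging $f$ and $g$ turns \eqref{eq:KMS} into
\[
\varphi(D_gf)=0\,,\qquad D_g:=X_g+\beta X(g)\,.
\]
Only the values of $g$ near $\supp f$ matter, so $g$ may be any smooth function and the condition is local. If the flow $\Psi^g$ of $X_g$ is complete, then $D_g$ generates the group
\[
T^g_tf=\exp\Big(\beta\int_0^tX(g)\circ\Psi^g_s\,\dd s\Big)\,f\circ\Psi^g_t\,.
\]
Hence a KMS functional satisfies
\begin{equation}\label{eq:global}
\varphi(T^g_tf)=\varphi(f)
\end{equation}
for test functions $f$, and therefore for all Borel functions $f\geq0$. Conversely, differentiating \eqref{eq:global} for all $f,g\in\Cc(M)$ gives \eqref{eq:KMS}.

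\begin{lemma}\label{lem:strata}
Let $M$ be the disjoint union of a locally finite family of embedded submanifolds $S$. Suppose that each $S$ is a union of symplectic leaves and that $X$ is tangent to it. Then restriction of measures gives
\[
\KMS_M(X,\beta)\simeq\prod_S\big\{\varphi\in\KMS_S(X|_S,\beta)\;\big|\;\varphi\text{ is locally finite in }M\big\}\,.
\]
\end{lemma}

\begin{proof}
Hamiltonian flows preserve $S$, so $T^g_t$ commutes with multiplication by the characteristic function of $S$. Thus $\varphi$ satisfies \eqref{eq:global} if and only if all its restrictions do.

Now let $\varphi\in\Mp(M)$ be carried by $S$. If it is KMS on $M$, it is KMS on $S$, because test functions extend from $S$ to $M$. If it is KMS on $S$ and $g\in\Cc(M)$, then $g|_S$ has a complete Hamiltonian flow on $S$. So \eqref{eq:global} holds for all Borel $f\geq0$, and $\varphi$ is KMS on $M$.
\end{proof}

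On a regular Poisson manifold, $\lambda$ denotes the Liouville measure along the leaves. A \defterm{transverse measure} $\nu$ is a family of positive Radon measures on the transversals which is invariant under sliding along leaves. Taking products in foliation charts defines a measure $\lambda\otimes\nu$.

The next lemma combines the link between traces and transverse measures \cite{W} with observations from \cite[Sect.~2]{DW}. It is the classical counterpart of Renault's description of KMS states by quasi-invariant measures \cite{R}.

\begin{lemma}\label{lem:regular}
Let $S$ be a connected regular Poisson manifold with universal cover $\widetilde S$.
\begin{enumerate}
\item On the support of any $\varphi\in\KMS(X,\beta)$, the field $X$ is tangent to the leaves.
\item Suppose that $X$ lifts to $X_h$ with $h\in C^\infty(\widetilde S)$. For a deck transformation $\gamma$ put $c_\gamma:=h\circ\gamma-h$, which is constant on leaves. Then $\nu\mapsto e^{-\beta h}\lambda\otimes\nu$ identifies $\KMS(X,\beta)$ with the cone of transverse measures on $\widetilde S$ such that
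\begin{equation}\label{eq:conformal}
\nu(\gamma E)=\int_Ee^{\beta c_\gamma}\,\dd\nu
\end{equation}
for all $\gamma$ and all Borel subsets $E$ of transversals.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a box with Darboux coordinates $x_i$ along the leaves and Casimir coordinates $t_l$. Taking $g=t_l$ gives $X(t_l)\varphi=0$, which is the first claim.

If $X=X_h$, then $D_gf=e^{\beta h}\{e^{-\beta h}f,g\}$. So $\varphi$ is KMS if and only if $e^{\beta h}\varphi$ is a trace. In the box, taking $g=x_i$ shows that a trace has vanishing derivatives in the $x$-directions. It is therefore of the form $\lambda\otimes\nu$, and conversely such measures are traces. Since $\lambda$ is intrinsic, the local measures $\nu$ fit together to a transverse measure. Finally, \eqref{eq:conformal} says that $e^{-\beta h}\lambda\otimes\nu$ descends to $S$.
\end{proof}

\subsection{Foliations Defined by Closed Forms}\label{sec:closed}

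Let $S$ be a connected Poisson manifold and $V$ a finite-dimensional vector space. Suppose that the tangent spaces to the leaves are the kernels of a closed, pointwise surjective form $\eta\in\Omega^1(S,V)$. Let $\tau\colon\widetilde S\to V$ be a primitive of $\eta$, and put
\[
p(\gamma):=\int_\gamma\eta\,,\qquad\Gamma:=p(\pi_1(S))\,,\qquad G:=V/\overline\Gamma\,.
\]
The group $G$ is the product of a torus and a vector space, and $\tau$ induces a map $\varrho\colon S\to G$.

\begin{definition}\label{def:complete}
The pair $(S,\eta)$ is \defterm{complete} if there are complete vector fields $\xi_v$, depending linearly on $v\in V$, with $\eta(\xi_v)=v$.
\end{definition}

This always holds if $S$ is compact. In the complete case, the time-one flows of the $\xi_v$ give a diffeomorphism $\tau^{-1}(0)\times V\to\widetilde S$ over $V$. So the fibres of $\tau$ are connected and simply connected, and they are the leaves of $\widetilde S$. Transverse measures on $\widetilde S$ are then elements of $\Mp(V)$, and the fibres of $\varrho$ are the closures of the leaves of $S$.

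Fix a Haar measure on $\overline\Gamma$. For $g\in G$, its translate to the coset $g\subseteq V$ is a $\Gamma$-invariant transverse measure. We denote the resulting trace on $S$ by $\lambda_g$. It is carried by $\varrho^{-1}(g)$.

\begin{proposition}\label{prop:complete}
Let $(S,\eta)$ be complete and let $\vartheta\in\Omega^1(S)$ be closed. Then $\KMS(\vartheta^\sharp,\beta)\neq\{0\}$ if and only if $\vartheta=\ell\circ\eta+\dd H$ for some $\ell\in V^*$ and $H\in C^\infty(S)$. In that case
\begin{equation}\label{eq:gibbs}
\Mp(G)\simeq\KMS(\vartheta^\sharp,\beta)\,,\qquad m\mapsto e^{-\beta H}\int_G\lambda_g\,\dd m(g)\,.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:regular} with a primitive $h$ of $\vartheta$, so that $c_\gamma=\int_\gamma\vartheta$. Let $W\subseteq V\times\R$ be the linear span of the group $\{(p(\gamma),c_\gamma)\}$. This group contains a basis of $W$, so every point of $W$ lies within a fixed distance of it.

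If $(0,1)\in W$, there are therefore $\gamma_n$ with $p(\gamma_n)$ bounded and $c_{\gamma_n}\to+\infty$. For compact $E\subseteq V$ the numbers $\nu(E+p(\gamma_n))=e^{\beta c_{\gamma_n}}\nu(E)$ are bounded. This forces $\nu=0$.

If $(0,1)\notin W$, then $W$ lies in the graph of some $\ell\in V^*$. Thus $\vartheta-\ell\circ\eta=\dd H$ is exact and $\vartheta^\sharp=X_H$. With $h=H$, condition \eqref{eq:conformal} says that $\nu$ is invariant under $\Gamma$, hence under $\overline\Gamma$. Such measures correspond to $\Mp(G)$ by integration over cosets.
\end{proof}

For $V=0$ this is the symplectic result of \cite{BRW}.

We now take $V=\R$ and drop completeness. Write $Z$ for $S$, and orient transversals by $\eta$. Fix a closed form $\vartheta$ and put $\chi(\gamma):=\exp(\beta\int_\gamma\vartheta)$. Choose a countable set $P\subseteq Z$ such that the leaves through $P$ have dense union, and let $\widetilde P\subseteq\widetilde Z$ be its preimage. The twisted cohomology of $Z$ relative to the base points $P$ is
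\[
H^1(Z,P;\chi):=\big\{F\colon\widetilde P\to\R\;\big|\;F\circ\gamma-\chi(\gamma)F\text{ is constant for each }\gamma\big\}\big/\R\,.
\]
Call $F$ \defterm{monotone} if $F(x)\leq F(y)$ whenever there is a piecewise smooth path from $x$ to $y$ along which $\eta\geq0$. A monotone $F$ extends, constantly along leaves, to the union $\mathcal L$ of the leaves through $\widetilde P$. On each transversal arc it is then a densely defined non-decreasing function. Let $H^1_+(Z,P;\chi)$ be the cone of monotone classes for which these functions are right-continuous.

Determining transverse measures by cohomology classes is an idea which goes back to Katok \cite{Ka}, and the duality with transverse loops to Sullivan \cite{Su}.

\begin{theorem}\label{thm:cocycle}
Let $Z$, $\eta$ and $\vartheta$ be as above.
\begin{enumerate}
\item We have $\KMS(\vartheta^\sharp,\beta)\simeq H^1_+(Z,P;\chi)$.
\item Suppose that $Z$ has a dense leaf. Then there is $x\in Z$, independent of $\beta$, such that $\KMS(\vartheta^\sharp,\beta)$ is isomorphic to the cone of maps $b\colon\pi_1(Z,x)\to\R$ with
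\begin{equation}\label{eq:crossed}
b(\gamma\gamma')=b(\gamma)+\chi(\gamma)b(\gamma')\,,\qquad b\geq0\text{ on loops along which }\eta\geq0\,.
\end{equation}
If $\pi_1(Z)$ is generated by $r<\infty$ elements, this cone is isomorphic to $[0,+\infty)^d$ with $d\leq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} By Lemma~\ref{lem:regular} we must classify the transverse measures with $\nu(\gamma E)=\chi(\gamma)\nu(E)$. In each foliation box, $\nu$ has a right-continuous distribution function. On overlaps these differ by locally constant functions. As $\widetilde Z$ is simply connected, they can be adjusted by constants to define one function $\overline F$ on $\widetilde Z$, unique up to a constant. It is non-decreasing along paths with $\eta\geq0$. The condition on $\nu$ says that $\overline F\circ\gamma-\chi(\gamma)\overline F$ is constant. So $F:=\overline F|_{\widetilde P}$ defines an element of $H^1_+(Z,P;\chi)$.

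Conversely, let $F$ be any monotone class. Define $\overline F(x)$ as the limit of $F(y)$ when $y\in\mathcal L$ decreases strictly to $x$ along a transversal. This limit is finite, independent of the transversal, and constant along leaves. The Stieltjes measures $\dd\overline F$ form a transverse measure with the required equivariance. On right-continuous classes the two constructions are inverse to each other.

\textbf{2.} Let $J\subseteq Z$ be an open transversal arc, relatively compact in a larger one. For $n\in\mathbb N$ let $E_n$ be the set of $x\in J$ such that $\int_\delta\vartheta\geq-n$ for every leafwise path $\delta$ from $x$ to a point of $J$. Such paths can be slid to nearby leaves, so $E_n$ is closed in $J$. The union of the leaves which meet a given non-empty open set is open and dense. Hence the points with dense leaf form a residual subset of $J$. By Baire's theorem we can choose such a point $x$ outside the boundaries of all the $E_n$.

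We claim that no solution $\nu$ has an atom on a lift of the leaf $L_x$. Let $h$ be a primitive of $\vartheta$. The measure $e^{-\beta h}\nu$ descends to a finite measure on $J$. Suppose that it has mass $\kappa>0$ at $x$. Then it has mass $\kappa\exp(-\beta\int_\delta\vartheta)$ at the endpoint of each path $\delta$ as above. These masses are bounded, so $x\in E_n$ for some $n$. By the choice of $x$, a neighbourhood $J'$ of $x$ lies in $E_n$. If $\delta$ ends in $J'$, reversing it gives $\int_\delta\vartheta\leq n$. So each of the infinitely many points of $L_x\cap J'$ has mass at least $\kappa e^{-\beta n}$, a contradiction.

Take $P=\{x\}$. A discontinuity of a monotone $F$ at a point of $\mathcal L$ would be an atom of $\dd\overline F$, so right-continuity is automatic. Fix a lift $\tilde x$ of $x$. The formula $b(\gamma)=F(\gamma\tilde x)-F(\tilde x)$ identifies monotone classes with solutions of \eqref{eq:crossed}.

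These solutions are determined by their values on generators. So the signed transverse measures with $\nu(\gamma E)=\chi(\gamma)\nu(E)$ form a space of dimension $d\leq r$. This space is stable under $\nu\mapsto|\nu|$, and an Archimedean vector lattice of finite dimension $d$ is isomorphic to $\R^d$.
\end{proof}

\subsection{Compact Cosymplectic Manifolds}

A \defterm{cosymplectic} manifold $(Z,\eta,\omega)$ has dimension $2n+1$ and carries closed forms $\eta\in\Omega^1(Z)$ and $\omega\in\Omega^2(Z)$ such that $\eta\wedge\omega^n$ is a volume form. Its symplectic leaves are the leaves of $\ker\eta$, with the restriction of $\omega$. The Reeb field $\xi$, defined by $\eta(\xi)=1$ and $\iota_\xi\omega=0$, is Poisson.

Let $Z$ be compact and connected. Then $\Gamma\neq0$. Either $\Gamma$ is cyclic and the leaves are compact, or $\Gamma$ is dense and so are the leaves. A Poisson vector field on $Z$ need not be dual to a closed form, so Proposition~\ref{prop:complete} does not cover all of them.

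The first item below is the case treated in \cite[Sect.~2.4]{DW}. In the second, existence follows the argument of Powers and Sakai \cite{PS} for approximately inner dynamics. Uniqueness comes down to that of conformal measures for irrational rotations \cite{DY,CG}, of which we include a short proof.

\begin{theorem}\label{thm:cosymp}
Let $X$ be a Poisson vector field on a compact connected cosymplectic manifold $Z$.
\begin{enumerate}
\item If the leaves are compact, then $\KMS(X,\beta)\simeq\Mp(B)$. Here $B\subseteq\R/\Gamma$ is the closed set of leaves to which $X$ is tangent and on which it is Hamiltonian.
\item If the leaves are dense, then
\[
\KMS(X,\beta)\simeq
\begin{cases}
[0,+\infty)&\text{if $X$ is a uniform limit of Hamiltonian vector fields,}\\
\{0\}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The function $f:=\eta(X)$ is a Casimir, so $X':=X-f\xi$ is Poisson and tangent to the leaves. By Lemma~\ref{lem:regular}, $\KMS(X,\beta)$ consists of the elements of $\KMS(X',\beta)$ supported in $\{f=0\}$. The leaves of $\widetilde Z\cong\tau^{-1}(0)\times\R$ are simply connected, so $X'$ lifts to some $X_h$. We regard $f$ and the $c_\gamma$ as smooth functions on $\R$. They satisfy
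\begin{equation}\label{eq:cocycle}
c_{\gamma\gamma'}(t)=c_\gamma(t+p(\gamma'))+c_{\gamma'}(t)\,.
\end{equation}
Rescale $\eta$ so that $p(\gamma_0)=1$ for some $\gamma_0$. Write $c_{\gamma_0}=c^++c^-$ with smooth $c^\pm$ vanishing near $\mp\infty$, and put
\[
u(t):=\sum_{j\geq1}c^+(t-j)-\sum_{j\geq0}c^-(t+j)\,.
\]
Then $u(t+1)-u(t)=c_{\gamma_0}(t)$. Replacing $h$ by $h-u\circ\tau$, we may assume $c_{\gamma_0}=0$. Every solution $\nu$ of \eqref{eq:conformal} is now $1$-periodic. For $\gamma\in\ker p$, condition \eqref{eq:conformal} says that $c_\gamma$ vanishes on $\supp\nu$.

\textbf{1.} We may take $\Gamma=\mathbb Z$, so that $\gamma_0$ and $\ker p$ generate $\pi_1(Z)$. The solutions are the periodic measures supported where $f$ and all $c_\gamma$ with $\gamma\in\ker p$ vanish. The leaves of $Z$ are the quotients $\tau^{-1}(t)/\ker p$, so this set is the preimage of $B$.

\textbf{2.} \emph{Sufficiency.} Let $X_{H_N}\to X$ uniformly. The normalized measures $e^{-\beta H_N}|\eta\wedge\omega^n|$ are $(X_{H_N},\beta)$-KMS. Any weak* cluster point is a probability measure in $\KMS(X,\beta)$.

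\emph{Necessity.} Let $\nu\neq0$ correspond to an element of $\KMS(X,\beta)$. Its support is $\Gamma$-invariant, hence equal to $\R$. So $f=0$, and $c_\gamma=0$ for $\gamma\in\ker p$. By \eqref{eq:cocycle}, $c_\gamma=c_s$ depends only on $s=p(\gamma)$, and
\begin{equation}\label{eq:commute}
c_s(t+s')-c_s(t)=c_{s'}(t+s)-c_{s'}(t)\qquad\forall s,s'\in\Gamma\,.
\end{equation}
Taking $s'=1$ shows that $c_s$ is periodic, so we work on $\T=\R/\mathbb Z$.

For irrational $s$, the averages $c_{js}/j$ converge uniformly to the mean of $c_s$. Since $\int e^{\beta c_{js}}\dd\nu=\nu(\T)$ for all $j$, this mean is zero. The mean is additive in $s$, and $\Gamma$ is generated by its irrational elements. Hence all $c_s$ have mean zero.

Fix an irrational $\alpha\in\Gamma$. In terms of Fourier coefficients put
\[
u_N(t):=\sum_{0<|l|\leq N}\frac{\hat c_\alpha(l)}{e^{2\pi il\alpha}-1}\,e^{2\pi ilt}\,,\qquad h_N:=h-u_N\circ\tau\,.
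\]
By \eqref{eq:commute}, $u_N(t+s)-u_N(t)$ is the $N$-th Fourier sum of $c_s$. So $h_N\circ\gamma-h_N\to0$ in $C^\infty$ for each $\gamma$. Choose $\psi\in\Cc(\widetilde Z)$ with $\sum_\gamma\psi\circ\gamma=1$. The function $H_N:=\sum_\gamma(\psi h_N)\circ\gamma$ descends to $Z$, and the locally finite sum
\[
H_N-h_N=\sum_\gamma(\psi\circ\gamma)(h_N\circ\gamma-h_N)
\]
tends to $0$ in $C^\infty$. Since $X_{h_N}$ is the lift of $X$, we obtain $X_{H_N}\to X$.

\emph{Uniqueness.} Let $\nu,\nu'$ be probability measures on $\T$ solving \eqref{eq:conformal}, and let $L$ be a Lipschitz constant of $\beta c_\alpha$. Let $q$ be a large denominator of a convergent of $\alpha$. The points $j\alpha$, $0\leq j<q$, lie within $1/q$ of distinct multiples of $1/q$. So the arcs $I_j:=j\alpha+[-2/q,2/q]$ cover $\T$ with multiplicity at most $6$.

On $I_0$ we have $|\beta c_{j\alpha}-\beta c_{j\alpha}(0)|\leq2L$. With $w_j:=e^{\beta c_{j\alpha}(0)}$, it follows that $\nu(I_j)$ equals $w_j\nu(I_0)$ up to a factor $e^{\pm2L}$. As $1\leq\sum_j\nu(I_j)\leq6$, we get
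\[
e^{-4L}\frac{w_j}{\sum_iw_i}\leq\nu(I_j)\leq6e^{4L}\frac{w_j}{\sum_iw_i}\,.
\]
The same bounds hold for $\nu'$. For a continuous function $\phi\geq0$ this gives
\[
\nu(\phi)\leq6e^{8L}\sum_j\nu'(I_j)\max_{I_j}\phi\leq36e^{8L}\big(\nu'(\phi)+o(1)\big)\qquad(q\to\infty)\,.
\]
Thus $\nu\leq C\nu'$ for any two normalized solutions, with $C=36e^{8L}$. Let $\kappa$ be maximal with $\kappa\nu'\leq\nu$. If $\kappa<1$, the normalized solution $(\nu-\kappa\nu')/(1-\kappa)$ dominates $\nu'/C$, which contradicts maximality. Hence $\nu=\nu'$.
\end{proof}

\begin{example}
On $\T^3$ let $\Pi=\partial_1\wedge(\partial_2+c\partial_3)$ with $c$ irrational. If $u(\theta_2,\theta_3)$ is smooth with mean zero, its Fourier sums exhibit $X=u\partial_1$ as a $C^\infty$ limit of Hamiltonian vector fields. So $X$ has exactly one KMS state for each $\beta$. If $c$ is a Liouville number, $u$ can be chosen outside the range of $\partial_2+c\partial_3$, and then $X$ is not Hamiltonian. The statement in \cite[Sect.~4.1]{DW} that only Hamiltonian fields have KMS states on this torus therefore needs $c$ to be Diophantine.
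\end{example}

\section{The KMS Cone of $b$-Poisson Manifolds and Their Generalizations}\label{sec:b}

\subsection{$b$-Poisson Manifolds}

A Poisson manifold $(M,\Pi)$ of dimension $2n$ is \defterm{$b$-Poisson} if $\Pi^{\wedge n}$ vanishes transversally. Its zero set $Z$ is a closed hypersurface, whose components we denote by $Z_j$. On $M\setminus Z$ the symplectic form $\omega$ is fixed by $\iota_{X_f}\omega=\dd f$.

\begin{remark}[\cite{GMP,MO}]\label{rmk:b}
We use the following standard facts, which are local and need no orientation.
\begin{enumerate}
\item Around each point of $Z$ there are coordinates with
\[
\Pi=z\partial_z\wedge\partial_t+\sum_i\partial_{x_i}\wedge\partial_{y_i}\,.
\]
The forms $\dd t|_{Z_j}$ fit together to a closed form $\eta_j\in\Omega^1(Z_j)$, the residue of $\omega$. Its kernel is the symplectic foliation of $Z_j$. We write $\Gamma_j$ for its period group.
\item A Poisson vector field $X$ is tangent to $Z$, and $\Theta:=\iota_X\omega$ is a closed $b$-form. Near a point of $Z_j$ we have
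\[
\Theta=\dd(h-a_j\log|z|)\,,\qquad X=X_h+a_j\partial_t\,,
\]
where $h$ is smooth and the constant $a_j$ depends only on $j$. For a modular vector field, $a_j=1$.
\end{enumerate}
\end{remark}

If $a_j=0$, then $\Theta$ is smooth near $Z_j$. Its pull-back $\vartheta_j\in\Omega^1(Z_j)$ is closed, and $X|_{Z_j}=\vartheta_j^\sharp$. The pair $(Z_j,\eta_j)$ is complete if $Z_j$ is compact, or if some modular vector field is complete on $Z_j$.

\subsection{The Classification}

Let $\mathcal N$ be the set of components $N$ of $M\setminus Z$ such that $\Theta|_N=\dd H_N$ is exact and $a_j>0$ for every $Z_j$ which meets $\overline N$.

\begin{theorem}\label{thm:main}
Let $(M,\Pi)$ be any $b$-Poisson manifold, $X$ a Poisson vector field and $\beta>0$. Then
\[
\KMS(X,\beta)\simeq[0,+\infty)^{\mathcal N}\times\prod_{j\,:\,a_j=0}\mathcal C_j(\beta)\,.
\]
The ray of $N\in\mathcal N$ is spanned by the measure $e^{-\beta H_N}|\omega^n|$ on $N$. The factor $\mathcal C_j(\beta)$ consists of the functionals supported on $Z_j$, and is given as follows.
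\begin{enumerate}
\item If $(Z_j,\eta_j)$ is complete, in particular if $Z_j$ is compact, then $\mathcal C_j(\beta)$ is
\begin{center}
\begin{tabular}{c|c|c|c}
&$\Gamma_j=0$&$\Gamma_j\cong\mathbb Z$&$\Gamma_j$ dense\\\hline
$[\vartheta_j]\in\R[\eta_j]$&$\Mp(\R)$&$\Mp(\T)$&$[0,+\infty)$\\
$[\vartheta_j]\notin\R[\eta_j]$&$\{0\}$&$\{0\}$&$\{0\}$
\end{tabular}
\end{center}
The functionals are those in \eqref{eq:gibbs}. In particular, the first row classifies the Poisson traces supported on $Z_j$.
\item In all cases $\mathcal C_j(\beta)\simeq H^1_+(Z_j,P;\chi)$, where $\chi(\gamma)=\exp(\beta\int_\gamma\vartheta_j)$ and $P\subseteq Z_j$ is any countable set whose leaves have dense union.
\item If $Z_j$ has a dense leaf, then $\mathcal C_j(\beta)$ is the cone \eqref{eq:crossed}. If moreover $\pi_1(Z_j)$ has $r<\infty$ generators, then $\mathcal C_j(\beta)\simeq[0,+\infty)^d$ with $d\leq r$.
\end{enumerate}
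\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:strata} to the components of $M\setminus Z$ and of $Z$.

By Proposition~\ref{prop:complete} with $V=0$, a component $N$ carries a non-zero KMS functional exactly when $\Theta|_N$ is exact. That functional is a multiple of $e^{-\beta H_N}|\omega^n|$. Near $Z_j$ its density is comparable to $|z|^{a_j\beta-1}$. So it is locally finite in $M$ if and only if $N\in\mathcal N$.

Each $Z_j$ is closed, so local finiteness is automatic there. We have $\eta_j(X)=a_j$. If $a_j\neq0$, the factor vanishes by Lemma~\ref{lem:regular}. If $a_j=0$, it equals $\KMS_{Z_j}(\vartheta_j^\sharp,\beta)$. The three descriptions now follow from Proposition~\ref{prop:complete} and Theorem~\ref{thm:cocycle}.
\end{proof}

\begin{example}\label{ex:oneside}
The role of the signs of the $a_j$ was found in \cite[Sect.~3.3]{DW}. Exactness, however, has to be tested on each open leaf separately. Let $M=\R^2\setminus\{(1,0)\}$ and $\Pi=z\partial_z\wedge\partial_t$. Let $\Theta=\vartheta-\dd z/z$, where $\vartheta$ is the angle form around the puncture. Then $\mathcal N$ consists of the leaf $\{z<0\}$, and the cone is $[0,+\infty)$. The table in \cite{DW} gives $\{0\}$, because $\vartheta$ is not exact on $M\setminus Z$.
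\end{example}

\subsection{Normal Crossings}

Let $Z=\bigcup_jZ_j$ be a locally finite union of compact connected embedded hypersurfaces of $M$, and put $I(y):=\{j\mid y\in Z_j\}$. Assume that around each $y$ there are coordinates $((z_j)_{j\in I(y)},w)$ with $Z_j=\{z_j=0\}$. The vector fields tangent to all $Z_j$ are the sections of a Lie algebroid $A$. It has the commuting local frame $e_j=z_j\partial_{z_j}$, $\partial_{w_l}$, and the section $e_j|_{Z_j}$ is independent of the coordinates.

The Poisson structure $\Pi$ is \defterm{log symplectic with normal crossings} if it is induced by the inverse of a closed non-degenerate $2$-form $\omega$ on $A$, see \cite{GLPR,L}. The \defterm{strata} are the components of the level sets of $y\mapsto I(y)$. They form a locally finite family of unions of leaves. A Poisson vector field $X$ preserves the degeneracy locus $Z$, so it is a section of $A$, and $\Theta:=\iota_X\omega$ is closed.

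Let $S$ be a stratum with index set $I$. Let $Y$ be the component of $\bigcap_{i\in I}Z_i$ which contains $S$, the empty intersection being $M$. For $u\in\R^I$ put $e_u:=\sum_iu_ie_i$. For $y\in Y$ put $J(y):=I(y)\setminus I$.

We need one observation about a closed $1$-form $\alpha$ of $A|_Y$. Evaluating $\dd\alpha=0$ on $e_j$ and the other frame elements shows that $\alpha(e_j)$ is locally constant on $Y\cap Z_j$. If these constants vanish for $j\in I$, it follows that near any $y\in Y$
\begin{equation}\label{eq:logform}
\alpha=\dd\Big(h+\sum_{j\in J(y)}\alpha_y(e_j)\log|z_j|\Big)\,,\qquad h\text{ smooth on }Y\,.
\end{equation}
In particular $a_j:=-\Theta(e_j)|_{Z_j}$ is a constant. The observation also applies to $\iota_{e_u}\omega$. Indeed, the coefficients of $\dd\iota_{e_i}\omega=\mathcal L_{e_i}\omega$ are obtained by applying $z_i\partial_{z_i}$ to those of $\omega$, so they vanish on $Z_i$. Hence $\omega(e_u,e_{u'})$ is a constant skew form on $\R^I$. Let $K_S$ be its kernel, and define
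\[
\mathcal U_S:=\big\{u\in\R^I\;\big|\;(\Theta-\iota_{e_u}\omega)|_S=\dd H_u\text{ for some }H_u\in C^\infty(S)\big\}\,.
\]

\begin{lemma}\label{lem:stratum}
The forms $\eta_u:=\iota_{e_u}\omega$, $u\in K_S$, are the components of a closed form $\eta\in\Omega^1(S,K_S^*)$. It defines the symplectic foliation of $S$, and $(S,\eta)$ is complete. The cone $\KMS_S(X|_S,\beta)$ is $\{0\}$ if $\mathcal U_S=\emptyset$. Otherwise it is given by \eqref{eq:gibbs} with $H=H_u$, for any $u\in\mathcal U_S$.
\end{lemma}

\begin{proof}
For $I=\emptyset$ this is Proposition~\ref{prop:complete} with $V=0$. Let $I\neq\emptyset$, so that $Y$ is compact. Let $\mathfrak k\cong Y\times\R^I$ be the subbundle spanned by the $e_i$, $i\in I$. The quotient $A_Y:=A|_Y/\mathfrak k$ is the logarithmic tangent bundle of $Y$, and over $S$ it is $TS$.

Over $S$, the differentials of functions fill the annihilator of $\mathfrak k$. So the Hamiltonian sections fill its $\omega$-orthogonal $\mathfrak k^\omega$. Since
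\[
\mathfrak k^\omega+\mathfrak k=(\mathfrak k\cap\mathfrak k^\omega)^\omega=K_S^\omega\,,
\]
the tangent spaces to the leaves are the kernels of $\eta$. By non-degeneracy, $\eta\colon A_Y\to K_S^*$ is surjective over all of $Y$. A right inverse gives vector fields $\xi_v$ on the compact manifold $Y$ which are tangent to all strata. They are complete on $S$.

By Lemma~\ref{lem:regular}, a non-zero KMS functional requires $\eta_u(X)=-\Theta(e_u)=0$ for all $u\in K_S$. Then $\Theta|_{\mathfrak k}$ lies in the image of the skew form. So $\vartheta:=\Theta-\iota_{e_u}\omega$ vanishes on $\mathfrak k$ for some $u\in\R^I$, and is a closed form on $S$. We have $\vartheta^\sharp=X|_S$, because $e_u$ maps to zero in $TS$. Now apply Proposition~\ref{prop:complete}.
\end{proof}

We write $G_S$ for the group $G$ of $(S,\eta)$.

\begin{definition}
The stratum $S$ is \defterm{admissible} if for each $y\in\overline S$ there is $u\in\mathcal U_S$ with
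\[
a_j^y(u):=a_j+\omega_y(e_u,e_j)>0\qquad\forall j\in J(y)\,.
\]
\end{definition}

\begin{theorem}\label{thm:nc}
Let $(M,\Pi)$ be log symplectic with normal crossings along compact hypersurfaces, and let $X$ be a Poisson vector field. Then
\[
\KMS(X,\beta)\simeq\prod_{S\text{ admissible}}\Mp^{\mathrm f}(G_S)\,.
\]
The right-hand side does not depend on $\beta$. The extremal functionals are the multiples of the Gibbs measures $e^{-\beta H_u}\lambda_g$ on the leaf closures inside admissible strata.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:strata} and~\ref{lem:stratum}, it remains to decide which of the measures \eqref{eq:gibbs} are locally finite in $M$. Assume $\mathcal U_S\neq\emptyset$ and let $H$ be one of the $H_u$. Near $y\in\overline S$ put $s_j:=-\log|z_j|$. By \eqref{eq:logform},
\begin{equation}\label{eq:asympt}
H_u=\sum_{j\in J(y)}a_j^y(u)s_j+O(1)\,.
\end{equation}
Over $Y$, the subbundle $\ker\eta\cong\mathfrak k^\omega/K_S$ of $A_Y$ is symplectic, with quotient $K_S^*$. Hence $\mu:=\int_{G_S}\lambda_g\,\dd g$ is the restriction of a smooth positive density of $A_Y$. Near $y$ it is comparable to $\dd s\,\dd w$.

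If $I=\emptyset$, then $G_S$ is a point and \eqref{eq:asympt} proves the claim. So let $I\neq\emptyset$. Then $\overline S$ is compact, and local finiteness means finite total mass.

\emph{The partition function.} Put $\mathcal Z(g):=\int e^{-\beta H}\dd\lambda_g\in(0,+\infty]$. The functions $\xi_v(H)$ and $\operatorname{div}_\mu\xi_v$ extend smoothly to $Y$, so they are $O(|v|)$. The time-one flow of $\xi_v$ maps $\varrho^{-1}(g)$ onto $\varrho^{-1}(g+v)$. It acts on transversals by a translation, so its Jacobian along the leaves equals its Jacobian for $\mu$. Therefore
\[
\mathcal Z(g+v)\leq e^{C|v|}\mathcal Z(g)\,.
\]
Either $\mathcal Z\equiv+\infty$, and $S$ contributes $\{0\}$, or $\mathcal Z$ is finite and continuous. In the second case $m\mapsto\mathcal Zm$ identifies the contribution of $S$ with $\Mp^{\mathrm f}(G_S)$. The second case occurs exactly when
\begin{equation}\label{eq:finite}
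\int_{\varrho^{-1}(Q)}e^{-\beta H}\dd\mu<+\infty\qquad\text{for all compact }Q\subseteq G_S\,.
\end{equation}

The differences $u'-u$ of elements of $\mathcal U_S$ fill the annihilator of $\Gamma$ in $K_S$. Up to constants, the functions $H_u-H_{u'}$ are thus the linear coordinates of the map $S\to G_S\to K_S^*/\operatorname{span}\Gamma$. The second arrow is proper. So a subset of $S$ has relatively compact image in $G_S$ if and only if each $H_u-H_{u'}$ is bounded on it.

\emph{Admissible strata.} By \eqref{eq:asympt}, each $y\in\overline S$ has a neighbourhood on which some $e^{-\beta H_u}$ is $\mu$-integrable. On $\varrho^{-1}(Q)$ the difference $H-H_u$ is bounded. Compactness of $\overline S$ gives \eqref{eq:finite}.

\emph{Other strata.} For some $y\in\overline S$, with $J=J(y)$, the affine subspace $\{a^y(u)\mid u\in\mathcal U_S\}$ of $\R^J$ misses the open positive orthant. By separation there is a non-zero $d\in[0,+\infty)^J$ with $\langle a^y(u),d\rangle\leq0$ for all $u\in\mathcal U_S$. This affine function of $u$ is bounded above, so it is constant. In an orthant of the chart of $Y$ at $y$ which lies in $S$, consider the tube
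\[
s\in s^0+[0,1]^J+[0,+\infty)d\,,\qquad|w|\leq\varepsilon\,.
\]
It has infinite $\mu$-measure. By \eqref{eq:asympt}, $H$ is bounded above on it, and each $H_u-H_{u'}$ is bounded. So \eqref{eq:finite} fails.
\end{proof}

\subsection{$b^k$-Poisson Manifolds}

Let $k\geq2$. Let $Z\subseteq M$ be a closed hypersurface with compact components $Z_j$, and let $\zeta$ be a defining function on a neighbourhood of $Z$. A \defterm{$b^k$-vector field} is a vector field which maps $\zeta$ to a smooth multiple of $\zeta^k$. These fields are the sections of a vector bundle. The structure $\Pi$ is \defterm{$b^k$-Poisson} if it is inverse to a closed non-degenerate $2$-form $\omega$ on that bundle.

\begin{remark}[\cite{Sc}, {\cite[Sect.~2]{GMW}}]\label{rmk:bk}
We use three facts.
\begin{enumerate}
\item The induced Poisson structure on $Z$ is cosymplectic, and $\zeta^k\omega=\dd\zeta\wedge\eta$ along $Z$.
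\item Around each point of $Z$ there are coordinates with $\Pi=z^k\partial_z\wedge\partial_t+\sum_i\partial_{x_i}\wedge\partial_{y_i}$.
\item Near $Z_j$, a closed $b^k$-form of degree one is the sum of a smooth form and of a combination of the $\zeta^{-m}\dd\zeta$, $1\leq m\leq k$, with constant coefficients.
\end{enumerate}
\end{remark}

Poisson vector fields are tangent to $Z$, but they need not be $b^k$-vector fields. After changing the signs of $z$ and $t$ if necessary, a given side of $Z$ is $\{z>0\}$ in a Darboux box.

\begin{lemma}\label{lem:bk}
Let the Poisson vector field $X$ equal $X_H$ on the side $z>0$ of a Darboux box. Up to a function which is smooth for $z\geq0$, the Hamiltonian $H$ equals
\[
\Phi(t,z)=\sum_{m=1}^{k-1}h_m(t)z^{-m}-a\log z\,,
\]
with smooth functions $h_m$ and a constant $a$. If the measure
\begin{equation}\label{eq:bkint}
e^{-\beta\Phi(t,z)}z^{-k}\,\dd z\,\dd t
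\end{equation}
is finite near a point of $\{z=0\}$, then the same holds for all larger $\beta$.
\end{lemma}

\begin{proof}
Up to sign, the components of $X$ are $z^k\partial_zH$, $z^k\partial_tH$, $\partial_{x_i}H$ and $\partial_{y_i}H$. They are smooth for $z\geq0$. Expanding the first in $z$ and integrating gives the stated form, with $h_m$ and $a$ smooth in $(t,x,y)$. Boundedness of the last two shows that $h_m$ and $a$ depend only on $t$. The second shows that $a'(t)z^k\log z$ is smooth, so $a'=0$.

For $(t_0,z_0)$ close to the given point, with $z_0>0$, consider the rectangle
\[
|t-t_0|\leq z_0^{(k-1)/2}\,,\qquad|z-z_0|\leq z_0^{(k+1)/2}\,.
\]
On it we have $z_0/2\leq z\leq2z_0$, and
\[
\partial_t^2\Phi=O(z_0^{1-k})\,,\qquad\partial_t\partial_z\Phi=O(z_0^{-k})\,,\qquad\partial_z^2\Phi=O(z_0^{-k-1})\,.
\]
So $\Phi$ differs there from its linearization at $(t_0,z_0)$ by at most a constant $C$, which is independent of $(t_0,z_0)$. Hence $\Phi\leq\Phi(t_0,z_0)+C$ on half of the rectangle. That half has measure at least $2^{1-k}$ for $z^{-k}\dd z\,\dd t$. Finiteness of \eqref{eq:bkint} therefore bounds $\Phi$ from below near the given point, and the claim follows.
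\end{proof}

Let $\mathcal N_\beta$ be the set of components $N$ of $M\setminus Z$ such that $X|_N=X_H$ is Hamiltonian and \eqref{eq:bkint} is locally finite along every side of $Z$ which belongs to $N$.

\begin{theorem}\label{thm:bk}
Let $(M,\Pi)$ be a $b^k$-Poisson manifold as above, and let $X$ be a Poisson vector field. Then
\[
\KMS(X,\beta)\simeq[0,+\infty)^{\mathcal N_\beta}\times\prod_j\KMS_{Z_j}(X|_{Z_j},\beta)\,.
\]
The last factors are given by Theorem~\ref{thm:cosymp}, and up to isomorphism they do not depend on $\beta$. Moreover:
\begin{enumerate}
\item The set $\mathcal N_\beta$ increases with $\beta$. So each open leaf has at most one critical temperature.
\item Let $X|_N=X_H$. Suppose that $X$ is a $b^k$-vector field, or that $Z_j$ has dense leaves. Then on each side of $Z_j$ which belongs to $N$, one of the following holds, with constants $b\neq0$, $a\in\R$ and $1\leq m<k$.
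\begin{center}
\begin{tabular}{c|c}
behaviour at $Z_j$&\eqref{eq:bkint} is locally finite if and only if\\\hline
$|\zeta|^mH\to b$&$b>0$\\
$H=-a\log|\zeta|+O(1)$&$a\beta>k-1$
\end{tabular}
\end{center}
\item Let $M$ be connected, $Z\neq\emptyset$, and let $X$ be a modular vector field. Then $\mathcal N_\beta$ is empty for $\beta\leq1-1/k$, and contains every open leaf for $\beta>1-1/k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The product formula follows from Lemma~\ref{lem:strata} as in Theorem~\ref{thm:main}. Indeed, the Gibbs measure of $N$ is locally comparable to the product of \eqref{eq:bkint} with $\dd x\,\dd y$.

\textbf{1.} This is Lemma~\ref{lem:bk}.

\textbf{2.} For a $b^k$-vector field, the alternative follows from the last item of Remark~\ref{rmk:bk}, applied to $\iota_X\omega$.

Suppose that the leaves of $Z_j$ are dense. If all $h_m$ vanish in all boxes on the given side, we are in the second row. Otherwise let $m$ be the largest index for which $h_m\not\equiv0$ in some box. In a box write $\zeta=\phi z$. Then $\eta=\phi^{k-1}\dd t$ on $Z$, and as $\eta$ is closed, $\phi|_Z$ depends only on $t$. So $|\zeta|^mH$ extends continuously to $Z_j$, with boundary values $|\phi|^mh_m$ which are constant along leaves. By density they equal a constant $b$, which is non-zero by the choice of $m$.

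In both rows, the criterion is read off from \eqref{eq:bkint}.

\textbf{3.} Write the smooth density which defines $X$ as $e^{-H}|\omega^n|$ on $M\setminus Z$. Then $X=X_H$ and $H=-k\log|\zeta|+O(1)$. So \eqref{eq:bkint} is locally finite exactly when $k\beta>k-1$.
\end{proof}

\section{Examples}\label{sec:examples}

We return to $b$-Poisson manifolds and show how far the factors $\mathcal C_j(\beta)$ can be from the table in Theorem~\ref{thm:main} when completeness fails. On a surface each such factor is $\Mp(Z_j)$, so the first dimension to consider is four.

\subsection{The $b$-Poisson Manifold of a Weighted Graph}

By a \defterm{weighted diagram} we mean a connected directed graph with the following properties. Its vertices are divided into finite levels $0,1,2,\dots$, and each edge goes to a strictly higher level. Each vertex emits a finite non-zero number of edges, and multiple edges are allowed. Each edge $e$ has an energy $\epsilon_e\in\R$. Put
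\[
\mathcal H_\beta:=\Big\{(x_v)_v\;\Big|\;x_v\geq0\,,\ x_v=\sum_{e\colon v\to w}e^{-\beta\epsilon_e}x_w\text{ for all }v\Big\}\,.
\]
Cones of this kind are familiar from the theory of KMS weights on graph algebras \cite{T}.

\begin{proposition}\label{prop:graph}
For every weighted diagram there is a connected orientable $b$-Poisson manifold of dimension four, with connected critical hypersurface, and a complete Poisson vector field $X$ on it, such that $\KMS(X,\beta)\simeq\mathcal H_\beta$ for all $\beta>0$. The isomorphism is a homeomorphism from the vague topology to the product topology.
\end{proposition}

\begin{proof}
\emph{Intervals.} To each vertex $v$ assign a bounded open interval $I_v$, with closed middle third $I'_v$. Let the lengths decrease to zero with the level. If they decrease fast enough, we can choose a translation $g_e\colon I_w\to I'_v$ for each edge $e\colon v\to w$, so that the images are pairwise disjoint. Put $U_v:=I_v\setminus\bigcup_eg_e(I'_w)$ and $\mathcal I:=\bigsqcup_vI_v$.

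List the maps $g_e$, with energies $\epsilon_e$, together with the identity maps of the $U_v$, with energy $1$. This gives a sequence of translations $g_j\colon A_j\to B_j$ between open subsets of $\mathcal I$, with energies $\epsilon_j$. Consider the measures $m\in\Mp(\mathcal I)$ with
\begin{equation}\label{eq:intervals}
m(g_jE)=e^{-\beta\epsilon_j}m(E)\qquad\text{for all $j$ and all Borel }E\subseteq A_j\,.
\end{equation}
The identity maps force $m(U_v)=0$. By induction, $m|_{I_v}$ is then carried by the compact set
\[
\bigcap_n\ \bigcup_{e_1\cdots e_n\colon v\to w}g_{e_1}\cdots g_{e_n}(I'_w)\,,
\]
which is a copy of the space of infinite paths starting at $v$. The numbers $x_v:=m(I_v)$ are thus finite, and they define an element of $\mathcal H_\beta$. The cylinder of a path $e_1\cdots e_n$ ending at $w$ has mass $\exp(-\beta\sum_i\epsilon_{e_i})x_w$. Conversely, for $x\in\mathcal H_\beta$ these masses are consistent and define a solution of \eqref{eq:intervals}.

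\emph{The hypersurface.} Let $\Sigma$ be a closed half-plane with the integer points of its boundary removed. Label its boundary components $\ell_j^-$ and $\ell_j^+$. Choose a locally finite family of disjoint closed collars, $[-1,0]\times\R$ for $\ell_j^-$ and $[0,1]\times\R$ for $\ell_j^+$. Their coordinates $(x,y)$ are positively oriented, and the boundary is $\{x=0\}$. Choose an area form $\sigma$ on $\Sigma$ which equals $\dd x\wedge\dd y$ on the collars.

In the manifold with boundary
\[
(\mathcal I\times\operatorname{int}\Sigma)\ \cup\ \bigcup_j\big((A_j\times\ell_j^-)\cup(B_j\times\ell_j^+)\big)\,,
\]
glue $(t,0,y)\in A_j\times\ell_j^-$ to $(g_jt,0,y)\in B_j\times\ell_j^+$. We have identified boundary components in pairs, so the result is a Hausdorff $3$-manifold $Z$. It is connected because the graph is. The $j$-th seam has a neighbourhood $A_j\times(-1,1)\times\R$. The forms $\eta=\dd t$ and $\sigma$ make $Z$ cosymplectic.

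Choose a smooth function $\psi$ which equals $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,+\infty)$. Choose smooth functions $r_j\colon A_j\to(0,1]$ vanishing at infinity. Define
\[
\vartheta:=\epsilon_j\,\dd\big[\psi(x/r_j(t))\big]\quad\text{on }A_j\times(-1,1)\times\R\,,\qquad\vartheta:=0\quad\text{elsewhere}.
\]
The sets $\{|x|\leq r_j(t)/2\}$ are closed in $Z$ and form a locally finite family. So $\vartheta$ is a smooth closed form.

Fix a point $o\in\Sigma$ outside the collars. The transversal $\mathcal I\times\{o\}$ meets every leaf. As $\Sigma$ is contractible, every leafwise path between points of this transversal is homotopic, in its leaf, to a product of elementary paths and their inverses. The elementary path runs from $(t,o)$ through the $j$-th seam to $(g_jt,o)$, and the integral of $\vartheta$ along it is $\epsilon_j$. In the notation of Lemma~\ref{lem:regular}, the measure $m=e^{-\beta h}\nu$ on $\mathcal I$ therefore identifies $\KMS_Z(\vartheta^\sharp,\beta)$ with the solutions of \eqref{eq:intervals}.

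\emph{The $4$-manifold.} Let $M:=\R\times Z$, $\Pi:=z\partial_z\wedge\partial_t+\Pi_Z$ and $X:=\vartheta^\sharp$. Near a seam,
\[
X=\vartheta(\partial_t)\,z\partial_z-\vartheta(\partial_x)\,\partial_y\,,
\]
with coefficients depending only on $(t,x)$. Elsewhere $X=0$. So $X$ is complete. Its residue $a$ is zero, and Theorem~\ref{thm:main} gives $\KMS_M(X,\beta)\simeq\KMS_Z(\vartheta^\sharp,\beta)\simeq\mathcal H_\beta$.

Each $x_v$ is the value of the functional on a fixed test function. Conversely, convergence of all cylinder masses implies vague convergence. So the isomorphism is a homeomorphism.
\end{proof}

\subsection{Prescribed Temperatures and Traces}

A subset of a Polish space is \defterm{analytic} if it is empty or a continuous image of $\mathbb N^{\mathbb N}$. Continuous images of Borel subsets of Polish spaces are analytic, and $(0,+\infty)$ has analytic subsets which are not Borel \cite[Sect.~14]{Ke}. Put
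\[
\operatorname{Temp}(X):=\{\beta>0\mid\KMS(X,\beta)\neq\{0\}\}\,.
\]
For a Poisson vector field on a $b$-Poisson manifold whose critical components are complete, Theorem~\ref{thm:main} shows that this set is either empty or $(0,+\infty)$.

\begin{theorem}\label{thm:wild}
\begin{enumerate}
\item For $\Lambda\subseteq(0,+\infty)$ the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is analytic;
\item $\Lambda=\operatorname{Temp}(X)$ for a complete Poisson vector field on a connected orientable $b$-Poisson $4$-manifold with connected critical hypersurface;
\item $\Lambda=\operatorname{Temp}(X)$ for some vector field on some Poisson manifold.
\end{enumerate}
\item Every non-empty metrizable Choquet simplex is affinely homeomorphic to a base of the cone of positive Poisson traces on such a $4$-manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} Clearly (b) implies (c). The pairs $(\beta,\varphi)$ satisfying \eqref{eq:KMS} form a closed subset of the Polish space $(0,+\infty)\times\Mp(M)$. Removing $\varphi=0$ and projecting shows that (c) implies (a). To derive (b) from (a), we construct a weighted diagram with $\mathcal H_\beta\neq\{0\}$ exactly for $\beta\in\Lambda$.

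\emph{A family of diagrams.} Let $K:=\{0,1\}^{\mathbb N}$. For $i\geq0$ let $w_i(\beta,\kappa)>0$ be a function which depends only on $\beta$ and the first $i$ digits of $\kappa\in K$. Suppose that for fixed $\kappa$ it is a finite sum of terms $2^le^{-\beta\epsilon}$, with $l\in\mathbb Z$ and $\epsilon\in\R$. We claim that there is a weighted diagram with
\begin{equation}\label{eq:decay}
\mathcal H_\beta\simeq\Big\{m\in\Mp(K)\;\Big|\;\int_K\sum_ii^nw_i(\beta,\kappa)\,\dd m(\kappa)<+\infty\ \text{ for all }n\Big\}\,.
\end{equation}

First take the finite binary words $u$ as vertices, at level $|u|$. Give $u$ two edges of energy zero to each of $u0$ and $u1$. The equations $x_u=2x_{u0}+2x_{u1}$ say that $x_u=2^{-|u|}m([u])$ for a unique $m\in\Mp(K)$, where $[u]$ is the cylinder of $u$.

Next add a vertex $(0,i)$ at each level $i$. For $L>i$ we have
\[
\int_Kw_i\,\dd m=\sum_{|u|=L}2^Lw_i(\beta,u)\,x_u\,.
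\]
If $L$ is large, each $2^Lw_i(\beta,u)$ is a sum of terms $e^{-\beta\epsilon}$ with positive integer coefficients. So we can draw edges from $(0,i)$ to the words of length $L$ in such a way that $x_{0,i}=\int w_i\,\dd m$.

Finally add vertices $(n,i)$ at level $i$, for $1\leq n\leq i$. Give them edges of energy zero to $(n,i+1)$ and $(n-1,i+1)$. The equations
\[
x_{n,i}=x_{n,i+1}+x_{n-1,i+1}
\]
imply that the row $(x_{n-1,i})_i$ is summable. This holds for every $n$, so all rows tend to zero, and
\[
x_{n,i}=\sum_{j>i}x_{n-1,j}=\sum_{j>i}\binom{j-i-1}{n-1}x_{0,j}\,.
\]
Conversely, these series solve the equations whenever they all converge. This proves \eqref{eq:decay}.

If $m$ belongs to the cone \eqref{eq:decay}, all the sums are finite $m$-almost everywhere. If they are all finite at some $\kappa$, the Dirac measure at $\kappa$ belongs to the cone. Thus $\mathcal H_\beta\neq\{0\}$ if and only if $w_i(\beta,\kappa)$ decays faster than every power of $i$ for some $\kappa$.

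\emph{Choice of the weights.} If $\Lambda=\emptyset$, take $w_i=1$. Otherwise let $K_\infty\subseteq K$ be the set of sequences with infinitely many ones. It is homeomorphic to $\mathbb N^{\mathbb N}$, so there is a continuous surjection $f\colon K_\infty\to\Lambda$. Define
\begin{align*}
f_i(\kappa)&:=f(\kappa_1\cdots\kappa_i111\cdots)\,,\\
\delta_i(\kappa)&:=\min\Big\{1,\ \operatorname{diam}f\big(K_\infty\cap[\kappa_1\cdots\kappa_i]\big)+\frac1{1+\kappa_1+\dots+\kappa_i}\Big\}\,.
\end{align*}
Then $\delta_i(\kappa)\to0$ if and only if $\kappa\in K_\infty$. In that case $|f_i(\kappa)-f(\kappa)|\leq\delta_i(\kappa)$ for large $i$. Consider
\[
\sum_\pm(i+2)^{\pm(\beta-f_i)/\delta_i\,-\,1/\sqrt{\delta_i}}\,.
\]
For fixed $\kappa$, each of the two terms is a positive constant times $e^{-\beta\epsilon}$. Let $w_i$ be obtained by rounding the two constants down to integer powers of $2$. Then $w_i(\beta,\kappa)$ decays faster than every power of $i$ if and only if
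\begin{equation}\label{eq:pin}
\frac1{\sqrt{\delta_i(\kappa)}}-\frac{|\beta-f_i(\kappa)|}{\delta_i(\kappa)}\longrightarrow+\infty\,.
\end{equation}

If \eqref{eq:pin} holds, then $\delta_i\to0$ and eventually $|\beta-f_i|<\sqrt{\delta_i}$. So $\kappa\in K_\infty$ and $f(\kappa)=\beta$. Conversely, if $\kappa\in K_\infty$ and $f(\kappa)=\beta$, the left-hand side is eventually at least $\delta_i^{-1/2}-1$, and \eqref{eq:pin} holds. Hence $\mathcal H_\beta\neq\{0\}$ exactly for $\beta\in\Lambda$. Proposition~\ref{prop:graph} now gives (b).

\textbf{2.} By \cite{Bl,Go}, every such simplex is affinely homeomorphic to the tracial state space of a unital AF algebra. Take a Bratteli diagram of this algebra with a single root $v_0$, and set all energies to zero. The tracial states are then the elements of $\mathcal H_\beta$ with $x_{v_0}=1$, and these form a base of $\mathcal H_\beta$.

Proposition~\ref{prop:graph} realizes this cone for a vector field $X$ which is non-zero only near the seams of the sets $U_v$. To obtain traces, we force $m(U_v)=0$ by seams of energy zero instead.

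Cover $U_v$ by countably many open intervals contained in it. Take one of them, $E_0$, and a compact subinterval $C_0\subseteq E_0$. Countably many such pairs suffice for the $C_0$ to cover $U_v$. We attach to each pair a system of translations whose only invariant Radon measure is zero, and which forces $m(C_0)=0$.

Let $Q$ be a new copy of the real line. On $Q$ impose invariance under the translations by $1$ and by $\sqrt2$. Then $m|_Q=c\,\dd t$ for some $c\geq0$. Attach $E_0$ to $Q$ by a translation, so that $m|_{E_0}=c\,\dd t$. We use one and the same line $Q$ for all the intervals $E_0$ and all vertices $v$. Invariance now says that $m$ equals $c\,\dd t$ on $Q$ and on every $U_v$.

The compact path sets in the proof of Proposition~\ref{prop:graph} are Lebesgue null, since each step of their construction retains at most a third of the length. So $m-c\,\dd t$ is a positive solution of \eqref{eq:intervals}. With all energies zero we have $X=0$, and the gluing construction yields a $b$-Poisson $4$-manifold whose cone of traces is $[0,+\infty)\times\mathcal H_\beta$. The extra ray is spanned by the volume $|\eta\wedge\sigma|$ of $Z$, which is a trace on every $b$-Poisson manifold.

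It remains to absorb this ray. Let $\Delta$ be the given simplex. By \cite{Bl,Go} the AF algebra can be taken simple and infinite-dimensional. Choose any $x^0\in\mathcal H_\beta$ with $x^0_{v_0}=1$. By simplicity all $x^0_v$ are positive, and after telescoping we may assume that any two vertices of consecutive levels are joined by at least two edges. Then every element of $\mathcal H_\beta$ satisfies $x_w\leq2^{-n}x_{v_0}$ at level $n$.

Now take $I_v$ of length $x^0_v$. Choose the translations $g_e$ so that their images are disjoint and fill $I_v$ up to finitely many points. We omit $Q$ and the sets $U_v$, and give all seams energy zero. Thus $I_v$, minus a countable set of cut points, is a subset of the path space with countable complement.

An invariant Radon measure could have atoms at cut points, or infinite mass near the ends of the $I_v$. We rule out both by the order in which the images are placed. Fix a vertex $w_n$ at each level $n$. In every $I_v$ at level $n$, let the first and the last image be copies of $I_{w_{n+1}}$. After telescoping, we may also arrange that $I_v$ contains a copy of each $I_w$ at level $n+1$ which is neither first nor last, and that it contains a cut point.

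Every $I_w$ of positive level then has a relatively compact copy, so $x_w=m(I_w)$ is finite. The root interval is a finite union of such copies and of points, so it has finite mass too. A cut point of $I_w$ has only finitely many copies at lower levels, so it may still carry an atom. We therefore add one more seam for each cut point, as follows.

Let $t$ be a cut point at level $n$. The interval to the left of $t$ ends with a copy of $I_{w_{n+2}}$, and the interval to its right begins with one. The same is true with $w_{n+2}$ replaced by $w_l$, for every $l\geq n+2$. Fix one cut point $t_0$ of $I_{v_0}$. Add the translation which maps the neighbourhood of $t$ of radius $x^0_{w_{n+2}}$ onto that of $t_0$. Away from $t$ this map is a composition of the $g_e^{\pm1}$, so its only new effect is to impose $m(\{t\})=m(\{t_0\})$.

The root interval has finite mass and contains copies of infinitely many distinct cut points. So all cut points have mass zero. Hence $x\in\mathcal H_\beta$, and $m$ is determined by its cylinder masses. Conversely, the path measure of any $x\in\mathcal H_\beta$ has no atoms, so it defines a measure on the intervals which is invariant under all our translations.

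The gluing construction of Proposition~\ref{prop:graph}, with $\vartheta=0$, now gives a $b$-Poisson $4$-manifold whose cone of traces is $\mathcal H_\beta$. The map from $\Delta=\{x_{v_0}=1\}$ to this cone is vaguely continuous, because the cylinders shrink uniformly. As $\Delta$ is compact, it is an affine homeomorphism onto a base.
\end{proof}

\begin{remark}
For a general incomplete $Z_j$, Theorem~\ref{thm:main} describes $\mathcal C_j(\beta)$ by infinitely many linear conditions and not by a closed formula. Theorem~\ref{thm:wild} shows that this is in the nature of the problem. A criterion for $\KMS(X,\beta)\neq\{0\}$ built from countably many inequalities, limits and convergence tests for given Borel functions of $\beta$ would define a Borel set. So no such criterion exists in general.
\end{remark}

\end{document}
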